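\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\up}{\mathrm{up}}
\newcommand{\down}{\mathrm{down}}
\DeclareMathOperator{\cyc}{cyc}

\begin{document}

\title[Differences of boundary slopes for arbitrary knots]
{Bounds on differences of boundary slopes\\ for arbitrary knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{boundary slopes, essential surfaces, spanning surfaces, alternating knots}
\subjclass[2020]{Primary 57K10; Secondary 57K30}

\begin{abstract}
For every non-trivial knot in the $3$-sphere, we bound the difference of two boundary slopes linearly by the Euler characteristics per sheet of the two surfaces. The sharp inequality of Ichihara and Mizushima for Montesinos knots follows for all alternating knots, and for all knots when one of the surfaces has a single sheet.
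\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a non-trivial knot in $S^3$, let $M$ be its exterior, and put $T=\partial M$. By a \textit{surface} in $M$ we mean a compact connected properly embedded surface whose boundary is a non-empty union of non-trivial curves on $T$. A two-sided surface is \textit{essential} if it is incompressible, boundary-incompressible and not boundary-parallel. A one-sided surface is \textit{essential} if the frontier of its regular neighborhood is.

The boundary curves of a surface $F$ have a common slope $R=P/Q$ in the meridian-longitude coordinates. All surfaces in this paper are assumed to have finite slope, and we take $Q\ge1$. If $F$ has $\sharp b$ boundary components, then a meridian meets it in $\sharp s=Q\,\sharp b$ points. This is the \textit{number of sheets} of $F$. We write
\[
X(F)=\frac{-\chi(F)}{\sharp s}.
\]

Ichihara and Mizushima \cite[Theorem 1.4]{IM} proved that, if $K$ is a Montesinos knot, any two essential surfaces $F_1,F_2$ with slopes $R_1,R_2$ satisfy
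\begin{equation}\label{Eq:IM}
|R_1-R_2|\le 2\,(X_1+X_2)+4,\qquad X_i=X(F_i).
\end{equation}
They suggested that this might be true for a wider class of knots. Their proof goes through the Hatcher--Oertel classification of essential surfaces \cite{HO}, which is special to Montesinos knots. Ichihara \cite{I} later extended a part of \cite{IM} to hyperbolic knots, in the form of an alternative: for each knot, either the denominators or the differences of the boundary slopes obey a bound.

Our aim is to bound the differences with no hypothesis on the knot. We give (1) a bound for two essential surfaces, and (2) a sharp bound for an essential surface and an arbitrary spanning surface.

\subsection{Bound for two essential surfaces}

\begin{theorem}\label{Thm:Main}
Let $K$ be any non-trivial knot. For $i=1,2$, let $F_i$ be an essential surface in its exterior with slope $R_i$ and $\sharp s_i$ sheets. Then
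\begin{equation}\label{Eq:Main}
|R_1-R_2|\le 2\,(X_1+X_2)+\frac{4}{\sharp s_1}
\left(1+\left\lfloor\frac{\sharp s_1}{2}\right\rfloor X_2\right).
\end{equation}
In particular,
\begin{equation}\label{Eq:Sym}
|R_1-R_2|\le 2\,(X_1+X_2)+\max\bigl\{4,\ 2+2\min\{X_1,X_2\}\bigr\}.
\end{equation}
\end{theorem}

Thus (\ref{Eq:IM}) holds for every knot in each of the following cases: $\sharp s_1=1$; $X_2\le1$; $\sharp s_1$ is odd and $X_2\le2$. If $\sharp s_1\ge3$ and $X_2\le1$, then (\ref{Eq:Main}) is strictly stronger than (\ref{Eq:IM}).

Three corollaries are drawn from (\ref{Eq:IM}) in \cite{IM}. Each has a version for all knots, and the first one is improved.

\begin{corollary}\label{Cor:Genera}
In Theorem $\ref{Thm:Main}$, suppose that $F_1,F_2$ are orientable, of genera $g_1,g_2\ge1$. Then
\[
|R_1-R_2|\le 4\,(g_1+g_2)-2\,(\min\{g_1,g_2\}-1).
\]
If neither slope is $0$, then $|R_1-R_2|\le 3\,(g_1+g_2)+2$.
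\end{corollary}

The bound in \cite{IM} is $4(g_1+g_2)$, for Montesinos knots. One side of the alternative in \cite[Theorem 3]{I} is the bound $4(g_1+g_2-1)$. By Corollary \ref{Cor:Genera}, the latter holds unconditionally in $S^3$ when $g_1,g_2\ge3$.

The other two corollaries of \cite{IM} extend as follows. Here $\Delta(R_1,R_2)=Q_1Q_2|R_1-R_2|$ is the distance between the slopes.

\begin{corollary}\label{Cor:Dist}
In Theorem $\ref{Thm:Main}$, put $\chi_i=\chi(F_i)$. If $\chi_1+\chi_2<0$, then $|R_1-R_2|\le 6\,(X_1+X_2)$. If $X_1,X_2\ge1$, then
\[
\Delta(R_1,R_2)\le 8\cdot\frac{-\chi_1}{\sharp b_1}\cdot\frac{-\chi_2}{\sharp b_2}.
\]
\end{corollary}

\subsection{Bound relative to a spanning surface}

A \textit{spanning surface} is a surface with one sheet, orientable or not. When one of the two surfaces is a spanning surface, it need not be essential. We write $\beta_1$ for the first Betti number.

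\begin{theorem}\label{Thm:Span}
Let $K$ be any non-trivial knot, and let $S$ be any spanning surface for $K$, of slope $R_S$. Then every essential surface $F$, of slope $R$, satisfies
\[
|R-R_S|\le 2\,\beta_1(S)+2\,X(F)+2 .
\]
\end{theorem}

This lets us compare two essential surfaces by way of spanning surfaces. Ito's \textit{spanning surface defect} \cite{It} (see also \cite{KPRS}) is
\[
d(K)=\frac12\min_{S,S'}\Bigl\{\beta_1(S)+\beta_1(S')-\frac12|R_S-R_{S'}|\Bigr\},
\]
where $S,S'$ range over spanning surfaces. It is at most the Turaev genus of $K$, and it vanishes for alternating knots. Let $\sigma(K)$ be the signature, normalized to be $-2$ on the positive trefoil.

\begin{corollary}\label{Cor:Alt}
For every non-trivial knot $K$ and all essential surfaces $F_1,F_2$,
\begin{align}
|R_1-R_2|&\le 2\,(X_1+X_2)+4+4\,d(K),\label{Eq:Defect}\\
|R_1+2\sigma(K)|&\le 2X_1+2+4\,d(K).\label{Eq:Sign}
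\end{align}
In particular, $(\ref{Eq:IM})$ holds for all pairs of essential surfaces of every non-trivial alternating knot. For each such knot, some pair attains equality.
\end{corollary}

So the coefficient $2$ in (\ref{Eq:IM}) is valid for every knot, with an additive constant depending only on the knot. Taking a Seifert surface for $S$ gives a bound in terms of the genus $g(K)$.

\begin{corollary}\label{Cor:KnotGenus}
Every essential surface $F$, of slope $R$, satisfies $|R|\le 4g(K)+2+2X(F)$. In particular, if $K$ is hyperbolic and $R$-surgery on $K$ contains an incompressible torus, then $|R|\le 4g(K)+4$.
\end{corollary}

We do not prove (\ref{Eq:IM}) for all pairs of surfaces of all knots. In particular, for a non-alternating Montesinos knot, \cite{IM} remains stronger than our results when both surfaces have several sheets and both $X_i$ are large. The bound on denominators in \cite{IM} is not treated here.

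The proofs count certain closed curves, called null circuits, in two ways. These curves are constructed in Section 2. We bound their number from below in Section 3 and from above in Section 4. Section 5 deduces the theorems and corollaries, and Section 6 discusses earlier work and remaining questions.

\section{Preparation}

\subsection*{Essential surfaces}

We use essentiality through the following standard property.

\begin{lemma}\label{Lem:Ess}
Let $F$ be an essential surface, and let $\delta$ be a path in $T$ with endpoints on $\partial F$. Suppose that $\delta$ is homotopic in $M$, relative to its endpoints, to a path $\delta'$ in $F$. Then any lift of $\delta$ to the universal cover of $T$ has both endpoints on the same component of the preimage of $\partial F$.
\end{lemma}

\begin{proof}
Suppose first that $F$ is two-sided, and double $M$ along $T$. Since $T$ is incompressible and $F$ is incompressible and boundary-incompressible, the double $DF$ is incompressible in $DM$, and hence $\pi_1$-injective. The double of $\delta'$ is null-homotopic in $DM$, so it is null-homotopic in $DF$. Therefore $\delta'$ is homotopic in $F$, relative to its endpoints, to a path $\delta''$ in $\partial F$. As $\pi_1(T)\to\pi_1(M)$ is injective, $\delta$ and $\delta''$ are homotopic in $T$, which gives the assertion.

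If $F$ is one-sided, lift $\delta'$ to the frontier of a regular neighborhood of $F$, extend $\delta$ by two short normal arcs, and apply the first case.
\end{proof}

\subsection*{Coordinates}

Until the end of Section 4, $S$ is an arbitrary surface with $s$ sheets, $F$ is an essential surface with $t$ sheets, and their slopes $R_S,R_F$ are distinct.

Isotope the surfaces so that they are transverse, and so that each of $\partial S$ and $\partial F$ is an evenly spaced family of geodesics in a flat metric on $T$. Choose affine coordinates $(x,y)$ on the universal cover of $T$ in which
\begin{itemize}
\item $\partial S$ lifts to the horizontal lines $y\in\mathbb Z$,
\item $\partial F$ lifts to the vertical lines $x\in\mathbb Z$, and
\item the meridian acts as translation by $(t,s)$.
\end{itemize}
The last condition is arranged by reflecting an axis if necessary. The words left, right, up and down now make sense on $T$, and so does translation by a vector.

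Put $V=\partial S\cap\partial F$. The number $n$ of arc components of $S\cap F$ is given by
\begin{equation}\label{Eq:n}
2n=|V|=s\,t\,|R_S-R_F|.
\end{equation}
We call these components simply \textit{the arcs}. Closed components of $S\cap F$ play no role and are ignored. A \textit{face} of $S$ or of $F$ is a component of the complement of the arcs in that surface. When we speak of its Euler characteristic or its sides, we mean those of the compact surface obtained by cutting.

\subsection*{Circuits}

Let $\widetilde S\to S$ be the double cover whose points are the pairs consisting of a point of $S$ and a local side of $S$ in $M$. The two points over $p\in\partial S$ are written $(p,\up)$ and $(p,\down)$. Form the closed surface
\[
\Sigma=\widetilde S\cup(\partial S\times[0,1]),
\qquad (p,0)\sim(p,\up),\quad (p,1)\sim(p,\down).
\]
It is homeomorphic to the boundary of a regular neighborhood of $S$ in $M$. Hence it is connected and orientable, of genus $1-\chi(S)$.

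Define $\varphi\colon\Sigma\to M$ to be the covering projection on $\widetilde S$, and put
\[
\varphi(p,u)=p+u\,(t,s)\in T\qquad\text{on }\partial S\times[0,1].
\]
This is continuous, because translation by $(t,s)$ is the identity of $T$. Note that each segment $\{p\}\times[0,1]$ is wrapped once around a meridian.

For $p\in V$, the \textit{strand} $\lambda_p$ is the embedded arc
\[
u\longmapsto\bigl(p-(ut,0),\,u\bigr),\qquad 0\le u\le1,
\]
in $\partial S\times[0,1]$. The strands are pairwise disjoint. The map $\varphi$ takes $\lambda_p$ to the vertical path $u\mapsto p+(0,us)$ in $\partial F$. Since $p-(t,0)=p+(0,s)$ in $T$, the endpoints of $\lambda_p$ are $(p,\up)$ and $(p+(0,s),\down)$.

Each point of $\widetilde S$ over $V$ is an endpoint of exactly one strand and of exactly one lift of an arc. So the strands and the lifts of the arcs form a family of disjoint simple closed curves on $\Sigma$. We call these curves \textit{circuits}. The map $\varphi$ takes each circuit to a loop in $F$. A circuit is \textit{null} if this loop is null-homotopic in $F$. Let $c$ be the number of null circuits.

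\section{A lower bound on the number of null circuits}

A disk face of $F$ is \textit{odd} if an odd number of its sides lie on the arcs. Let $o$ be the number of odd disk faces of $F$. This section proves the following.

\begin{lemma}\label{Lem:Lower}
We have $c\ge n+s\,\chi(F)-\lfloor s/2\rfloor\,o$. If $S$ is essential, then $o\le-2\chi(F)$.
\end{lemma}

\subsection{Circuits as cycles of a permutation}

A \textit{flag} is a point of $V$ together with a direction along $\partial F$. There are $4n$ flags. We use two permutations of them.
\begin{itemize}
\item $Y$ moves a flag along $\partial F$, in its own direction, to the next point of $V$.
\item $B$ regards the direction as a normal direction in $F$ to the arc ending at that point, carries it to the other end of the arc, and reverses it.
\end{itemize}
Thus $B$ is an involution without fixed points.

Along an arc, a side of $S$ is the same thing as a normal direction to the arc in $F$. So the points of $\widetilde S$ over $V$ are the flags, and the endpoints of a strand are the two flags that point into its image. If we enter a strand at a flag $\omega$, traverse it, and then traverse the next lift of an arc, we arrive at $BY^s\omega$. Hence the oriented circuits correspond to the cycles of $BY^s$.

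Write $\cyc(\pi)$ for the number of cycles of a permutation $\pi$, fixed points included. The number of all circuits is then $\frac12\cyc(BY^s)$.

\begin{lemma}\label{Lem:Perm}
$\frac12\cyc(BY^s)\ge n+s\,\chi(F)-\lfloor s/2\rfloor\,o$.
\end{lemma}

\begin{proof}
Let $f$ be the number of disk faces of $F$. Cutting along an arc raises the Euler characteristic by one, so $\chi(F)+n\le f$.

A disk face with $k$ sides on the arcs gives two $k$-cycles of $BY$, one for each direction around its boundary. The square of a $k$-cycle has two cycles if $k$ is even, and one if $k$ is odd. Therefore
\[
\cyc(B)=2n,\qquad \cyc(BY)\ge2f\ge2n+2\chi(F),\qquad
\cyc\bigl((BY)^2\bigr)\ge4f-2o .
\]
By the last inequality, the conjugate $(YB)^2$ of $(BY)^2$ is a product of at most
\[
4n-4f+2o\le-4\chi(F)+2o
\]
transpositions.

Now $BY^{j+2}$ is conjugate to $YBY^{j+1}=(YB)^2\,BY^j$. Multiplication by a transposition changes the number of cycles by one. Hence
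\[
\cyc(BY^{j+2})\ge\cyc(BY^j)+4\chi(F)-2o .
\]
Apply this $\lfloor s/2\rfloor$ times, starting from $j=0$ or $j=1$ according to the parity of $s$.
\end{proof}

\subsection{Proof of the lower bound}

\begin{proof}[Proof of Lemma \ref{Lem:Lower}]
Lemma \ref{Lem:Perm} concerns only the surface $F$, its system of arcs and the integer $s$. It therefore applies to any finite cover of $F$ with the lifted arcs.

Fix $N\ge1$. The group $\pi_1(F)$ is free, so it is torsion-free and residually finite. Hence it has a finite quotient in which the loop of every non-null circuit has order at least $N$. Let $F'\to F$ be the corresponding regular cover, of degree $D$.

In passing to $F'$, the numbers $n$, $\chi(F)$ and $o$ are multiplied by $D$. Each cycle of $BY^s$ belonging to a null circuit lifts to $D$ cycles, and every other cycle lifts to at most $D/N$ cycles. There are $2n$ strands, and so at most $2n$ circuits. Lemma \ref{Lem:Perm} for $F'$, divided by $D$, gives
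\[
c+\frac{2n}{N}\ge n+s\,\chi(F)-\lfloor s/2\rfloor\,o .
\]
Letting $N\to\infty$ proves the first assertion.

For the second, let $k(\Psi)\ge1$ be the number of sides of a face $\Psi$ of $F$ that lie on the arcs. Then
\[
-\chi(F)=\sum_\Psi\Bigl(\frac{k(\Psi)}2-\chi(\Psi)\Bigr).
\]
A disk face with $k=1$ would give a homotopy from a vertical unit segment of $T$ to an arc in $S$. When $S$ is essential, Lemma \ref{Lem:Ess} applied to $S$ excludes this. So every term of the sum is non-negative, and each odd disk face contributes at least $1/2$.
\end{proof}

\section{An upper bound on the number of null circuits}

The next lemma is the key to both theorems. It does not require $S$ to be essential.

\begin{lemma}\label{Lem:Upper}
We have $c\le t\,(2-\chi(S))$.
\end{lemma}

We shall build up the graph dual to the null circuits from walks of length at most $t$. Every walk after the first will use up at least one unit of the genus of $\Sigma$.

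\subsection{The dual graph and its walks}

Cut $\Sigma$ along the null circuits. Let $\Gamma$ be the dual graph. It has a vertex $v$ for each piece $\Sigma_v$, and an edge for each null circuit. Let $h(v)$ be the genus of $\Sigma_v$. For a connected subgraph $\Gamma'\subset\Gamma$, put
\[
w(\Gamma')=\beta_1(\Gamma')+\sum_{v\in\Gamma'}h(v).
\]
Since $w(\Gamma)$ is the genus of $\Sigma$, we have
\begin{equation}\label{Eq:w}
0\le w(\Gamma')\le w(\Gamma)=1-\chi(S).
\end{equation}

A \textit{corner} is a component of $\partial S\setminus V$. For each corner $\kappa$, choose a point $p_\kappa\in\kappa$ and put
\[
m_\kappa=\{p_\kappa\}\times[0,1]\subset\Sigma .
\]
Let $x\notin\mathbb Z$ be the first coordinate of a lift of $p_\kappa$. Then $m_\kappa$ crosses the circuits transversely, at exactly the $t$ parameters $u$ with $x+ut\in\mathbb Z$. So $m_\kappa$ determines a walk $W_\kappa$ in $\Gamma$ of length at most $t$, possibly of length $0$.

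Let $\Phi$ be a face of $S$. Its preimage $\widetilde\Phi\subset\widetilde S$ has one or two components, and it is disjoint from the circuits. The pieces containing these components will be called the \textit{vertices of $\Phi$}. If $\kappa$ is a corner of $\Phi$, each component of $\widetilde\Phi$ contains a point over $p_\kappa$. Consequently:
\begin{equation}\label{Eq:Ends}
\text{the endpoints of $W_\kappa$ are the vertices of $\Phi$, for every corner $\kappa$ of $\Phi$.}
\end{equation}

We need two properties of these walks. The first is a form of the parity rule of \cite{CGLS}.

\begin{lemma}\label{Lem:Parity}
Let $\alpha$ be an arc, and fix one of its two sides in $S$. Let $\kappa,\kappa'$ be the corners on that side at the two endpoints of $\alpha$. Then, for each of the two lifts $\widetilde\alpha$ of $\alpha$, the circuit containing $\widetilde\alpha$ crosses $m_\kappa$ or $m_{\kappa'}$.
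\end{lemma}

\begin{proof}
Let $p\in V$. The segment $m$ of the corner immediately to the left of $p$ crosses the strand $\lambda_p$, which has $(p,\up)$ as an endpoint. The segment $m$ of the corner immediately to the right of $p$ crosses the strand $\lambda_{p+(t,0)}$, which has $(p,\down)$ as an endpoint. Among the frames consisting of a horizontal and then a vertical direction, (left, up) and (right, down) are exactly the negatively oriented ones. So, whenever such a frame $(\xi,\eta)$ at $p$ is negative, the circuit through $(p,\eta)$ crosses the segment $m$ of the corner in direction $\xi$ from $p$.

Now let $\xi$ be a normal field to $\alpha$ in $S$ pointing to the fixed side. Let $\eta$ be a normal field to $\alpha$ in $F$ representing $\widetilde\alpha$. We take both to be tangent to $T$ at the endpoints. Together with a tangent field of $\alpha$, they form a continuous frame of $M$ along $\alpha$. The tangent field points into $M$ at one endpoint and out of $M$ at the other. Since $M$ is orientable, $(\xi,\eta)$ gives opposite orientations of $T$ at the two endpoints. It is therefore negative at one of them.
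\end{proof}

The second property is where the essentiality of $F$ enters.

\begin{lemma}\label{Lem:Ear}
Let $\Gamma'$ be a connected subgraph that contains the endpoints of $W_\kappa$ but not all of $W_\kappa$. Then $\Gamma''=\Gamma'\cup W_\kappa$ satisfies $w(\Gamma'')\ge w(\Gamma')+1$.
\end{lemma}

\begin{proof}
This is clear if $\beta_1(\Gamma'')>\beta_1(\Gamma')$. Otherwise $\Gamma''/\Gamma'$ is a tree with at least one edge. Then $\Gamma''$ has a vertex $v\notin\Gamma'$ of valence one. It suffices to show that $h(v)\ge1$.

The vertex $v$ is not an endpoint of $W_\kappa$. So the walk enters $v$ along an edge $e$, which is not a loop, and immediately leaves along $e$. This gives a subarc $\delta$ of $m_\kappa$, of positive length, which lies in $\Sigma_v$ and has both endpoints on the boundary circle corresponding to $e$. Let $\delta'$ be a path in that circle with the same endpoints.

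Suppose that $\Sigma_v$ is planar. Then $\pi_1(\Sigma_v)$ is generated by conjugates of its boundary circles, and these are null circuits. Hence $\varphi$ maps $\pi_1(\Sigma_v)$ trivially to $\pi_1(M)$. It follows that the path $\varphi(\delta)$ in $T$ is homotopic in $M$, relative to its endpoints, to the path $\varphi(\delta')$ in $F$.

But $\varphi(\delta)$ lifts to a non-degenerate straight segment of direction $(t,s)$, with $t>0$. Its endpoints lie on different vertical lines. This contradicts Lemma \ref{Lem:Ess}.
\end{proof}

\subsection{Proof of the upper bound}

\begin{proof}[Proof of Lemma \ref{Lem:Upper}]
Fix a corner $\kappa_0$. Consider the connected subgraphs $\Gamma'\supset W_{\kappa_0}$ whose edge set satisfies
\begin{equation}\label{Eq:Count}
|E(\Gamma')|\le t\,\bigl(1+w(\Gamma')\bigr).
\end{equation}
The subgraph traced by $W_{\kappa_0}$ is one of them. Let $\Gamma'$ be maximal among them.

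Call a face of $S$ \textit{reached} if its vertices lie in $\Gamma'$. By (\ref{Eq:Ends}), the face containing $\kappa_0$ is reached. If $\kappa$ is any corner of a reached face, then $W_\kappa\subset\Gamma'$. For otherwise, by (\ref{Eq:Ends}) and Lemma \ref{Lem:Ear}, adding $W_\kappa$ would raise $w$ by at least one while adding at most $t$ edges, contrary to maximality.

Let $\alpha$ be an arc with a reached face $\Phi$ on one side, and let $\Phi'$ be the face on the other side. By the previous paragraph and Lemma \ref{Lem:Parity},
\begin{equation}\label{Eq:Lift}
\text{every null circuit containing a lift of $\alpha$ is an edge of $\Gamma'$.}
\end{equation}
Each component of $\widetilde{\Phi'}$ is adjacent, across some lift $\widetilde\alpha$, to a component of $\widetilde\Phi$. If the circuit containing $\widetilde\alpha$ is not null, these two components lie in the same piece. If it is null, they lie in the pieces at the ends of an edge of $\Gamma'$, by (\ref{Eq:Lift}). In both cases the corresponding vertex of $\Phi'$ is in $\Gamma'$. So $\Phi'$ is reached.

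Since $S$ is connected, every face is reached, and (\ref{Eq:Lift}) holds for every arc. Every circuit contains a lift of an arc, so $\Gamma'$ has $c$ edges. The lemma follows from (\ref{Eq:w}) and (\ref{Eq:Count}).
\end{proof}

\section{Bounds on the difference}

\subsection{Proofs of the theorems}

Lemmas \ref{Lem:Lower} and \ref{Lem:Upper} give
\[
n\le t\,(2-\chi(S))-s\,\chi(F)+\lfloor s/2\rfloor\,o .
\]
Multiplying by $2/(st)$ and using (\ref{Eq:n}), we obtain the following.

\begin{proposition}\label{Prop:General}
Let $S$ be any surface with $s$ sheets, and let $F$ be an essential surface with $t$ sheets and a different slope. Place them as in Section $2$, and let $o$ be the number of odd disk faces of $F$. Then
\[
|R_S-R_F|\le 2\,\bigl(X(S)+X(F)\bigr)+\frac4s+\frac{2\lfloor s/2\rfloor}{s}\cdot\frac ot .
\]
\end{proposition}

Since $T$ is incompressible, no surface in our sense is a disk, and so $X\ge0$ always. Both theorems are therefore trivial when the two slopes are equal. We assume that they are distinct.

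\begin{proof}[Proof of Theorem \ref{Thm:Main}]
Apply Proposition \ref{Prop:General} with $S=F_1$ and $F=F_2$. Lemma \ref{Lem:Lower} gives $o/t\le2X_2$, and (\ref{Eq:Main}) follows. In particular,
\begin{equation}\label{Eq:Cases}
|R_1-R_2|\le
\begin{cases}
2X_1+2X_2+4&\text{if }\sharp s_1=1,\\
2X_1+4X_2+2&\text{if }\sharp s_1\ge2.
\end{cases}
\end{equation}
Numbering the surfaces so that $X_2\le X_1$ gives (\ref{Eq:Sym}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Span}]
In Proposition \ref{Prop:General} we have $s=1$, so the last term vanishes and $X(S)=\beta_1(S)-1$.
\end{proof}

\subsection{Corollaries}

\begin{proof}[Proof of Corollary \ref{Cor:Genera}]
If $F_i$ has connected boundary, that curve is null-homologous in $M$. Then $R_i=0$, $\sharp s_i=1$ and $X_i=2g_i-1$. Otherwise $\sharp s_i\ge\sharp b_i\ge2$ and
\[
X_i\le\frac{2g_i-2}{\sharp b_i}+1\le g_i .
\]

If both boundaries are connected, then $R_1=R_2$. If only $\partial F_1$ is connected, (\ref{Eq:Cases}) gives $|R_1-R_2|\le4g_1+2g_2+2$, and symmetrically if only $\partial F_2$ is. If neither is connected, (\ref{Eq:Cases}) gives both bounds $2g_1+4g_2+2$ and $4g_1+2g_2+2$. The first assertion follows in every case. The second follows by averaging the last two bounds.
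\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:Dist}]
For the first assertion, we may assume $\chi_1\le-1$. Then $4/\sharp s_1\le4X_1$, and (\ref{Eq:Main}) gives $|R_1-R_2|\le6X_1+4X_2$.

If $X_1,X_2\ge1$, both expressions in (\ref{Eq:Cases}) are at most $8X_1X_2$. Multiply by $Q_1Q_2$, and use $Q_iX_i=-\chi_i/\sharp b_i$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:Alt}]
Choose spanning surfaces $S,S'$ realizing $d(K)$, with $R_S\le R_{S'}$. Put
\[
U=R_S+2\beta_1(S),\qquad L=R_{S'}-2\beta_1(S'),
\]
so that $U-L=4d(K)$. Theorem \ref{Thm:Span}, applied to $S$ and to $S'$, gives
\[
L-2X_i-2\le R_i\le U+2X_i+2\qquad(i=1,2).
\]
This proves (\ref{Eq:Defect}).

Gordon and Litherland \cite{GL1} showed that, for every spanning surface $S$, the number $\sigma(K)+R_S/2$ is the signature of a symmetric form on $H_1(S)$. Hence $|R_S+2\sigma(K)|\le2\beta_1(S)$, and likewise for $S'$. So $L\le-2\sigma(K)\le U$, and (\ref{Eq:Sign}) follows. The statements on alternating knots are verified in the next subsection.
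\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:KnotGenus}]
Apply Theorem \ref{Thm:Span} to a Seifert surface of minimal genus. For the second assertion, take an incompressible torus that meets the core of the surgery minimally. As $K$ is hyperbolic, it meets $M$ in an essential punctured torus $F$ of slope $R$. Then $X(F)=1/Q\le1$.
\end{proof}

\subsection{Best possibility}

Take a reduced alternating diagram of a non-trivial knot, with $k$ crossings. Its two checkerboard surfaces are essential \cite{Au,Oz}. Their slopes differ by $2k$, and their first Betti numbers add up to $k$. Since $d(K)\ge0$ by the Gordon--Litherland inequality above, we get $d(K)=0$. Moreover $X_1+X_2=k-2$, so
\[
|R_1-R_2|=2k=2\,(X_1+X_2)+4 .
\]
Hence Theorem \ref{Thm:Main}, Theorem \ref{Thm:Span} and (\ref{Eq:Defect}) are attained on every non-trivial alternating knot. For the figure eight knot, the same pair gives equality in the quadratic bound of Corollary \ref{Cor:Dist}.

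Equality also occurs with more than one sheet. For odd $q\ge3$, the essential annulus of the $(2,q)$-torus knot has two sheets, $X=0$ and slope $2q=4g(K)+2$. So the first bound of Corollary \ref{Cor:KnotGenus} is sharp in every genus. For $q=3$, taking this annulus as $F_1$ and the fiber surface as $F_2$ gives equality in (\ref{Eq:Main}) with $\sharp s_1=2$.

The term $4d(K)$ cannot be dropped from (\ref{Eq:Sign}). The $(3,7)$-torus knot has signature $-8$ and an essential annulus of slope $21$.

\section{Known results and open problems}

We close by comparing our bounds with earlier ones.

When both surfaces are spanning surfaces, (\ref{Eq:IM}) follows from the inequality of Gordon and Litherland \cite{GL1} used above. The case of equality underlies the characterizations of alternating knots by Greene \cite{Gr} and Howie \cite{Ho}. What Theorem \ref{Thm:Span} adds is that $F$ may have any number of sheets, while its Euler characteristic is divided by that number.

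The closest result for surfaces with many sheets is due to Ichihara \cite{I}. He shows that $\Delta(R,\delta)\le2(-\chi)/\sharp b$, where $\delta$ is the degeneracy slope of a very full essential lamination. If $\delta$ is not the meridian, this gives $|R_1-R_2|\le2(X_1+X_2)$, which is better than our bounds. If $\delta$ is the meridian, it bounds denominators and says nothing about differences. By \cite[Theorem 2]{I}, the latter is always the case for prime alternating knots.

For hyperbolic knots one can also use the geometry of the cusp. Agol's length estimate \cite[Theorem 5.1]{A} and the triangle inequality give $|R_1-R_2|\le(6/\ell)(X_1+X_2)$, where $\ell$ is the length of the meridian on the maximal cusp. This is strong when $\ell$ is large, but $\ell$ can be as small as $1$. The method of Hass, Rubinstein and Wang \cite{HRW}, combined with the same estimate, gives the quadratic bound of Corollary \ref{Cor:Dist} with the constant $36/\mathrm{Area}(T)$ in place of $8$. The universal value recorded in \cite[Section 6]{IM} is about $43/4$.

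As for the method, studying two surfaces through their arcs of intersection goes back to Gordon and Litherland \cite{GL2} and to \cite{CGLS}. The count in Section 4, which bounds the number of edges of a graph by a translation length times a rank, is similar in spirit to Weidmann's estimates for groups acting on trees \cite{We}.

The main question left open is the following.

\begin{problem}
Does $(\ref{Eq:IM})$ hold for every pair of essential surfaces of every knot?
\end{problem}

By our results, a counterexample would be a non-alternating knot with two surfaces, each having $\sharp s\ge2$ and $X>1$. By Proposition \ref{Prop:General}, each surface would have to cut odd disk faces out of the other.

Teragaito \cite{Te} conjectured that a toroidal surgery slope of a hyperbolic knot satisfies $|R|\le4g(K)$, and proved this for alternating knots and for knots of genus one. Genus bounds for general hyperbolic knots were obtained by Eudave-Mu\~noz and Guzm\'an-Trist\'an \cite{EG}. The conjecture holds when the degeneracy slope is not the meridian \cite[Theorem 4]{I}. Corollary \ref{Cor:KnotGenus} comes within $4$ of it for every hyperbolic knot.

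\begin{problem}
Let $K$ be hyperbolic, $S$ a Seifert surface of minimal genus, and $F$ an essential punctured torus. Can the bound of Lemma $\ref{Lem:Upper}$ be lowered to $c\le-t\,\chi(S)$?
\end{problem}

A positive answer would prove Teragaito's conjecture.

\end{document}
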